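\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\flag}{F\ell}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\git}{/\!\!/}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hess}{Hess}
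\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}

\begin{document}

\title[Torus quotients of Hessenberg and Lusztig varieties]{Permutation module decompositions for torus quotients of Hessenberg and Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hessenberg varieties, Lusztig varieties, torus quotients, dot action, Kazhdan--Lusztig polynomials}
\subjclass[2020]{Primary 14M15; Secondary 05E14, 14L24, 20C08}

\begin{abstract}
The cohomology of a regular semisimple Hessenberg variety in type~$A$ is a sum of Young permutation modules of the symmetric group. Haiman's conjecture predicts the same for the intersection cohomology of every regular semisimple Lusztig variety~$Y_w(s)$. In this paper, we prove the ungraded form of this statement for the quotients of these varieties by the maximal torus, for every permutation~$w$ and every generic polarization. We give an explicit decomposition, indexed by the $n$-cycles below~$w$ in the Bruhat order, and we show that the graded multiplicities are nonnegative at every real $q>0$. The proof attaches a canonical filtration to each semistable flag. Haiman's conjecture for $Y_w(s)$ itself is not settled here.
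\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%% section 1
\section{Introduction}\label{sec:Intro}

Let $n\geq 2$, let $T\subset\GL_n(\C)$ be the diagonal torus, and let $s\in T$ have distinct eigenvalues. A nondecreasing function $h\colon[n]\to[n]$ with $h(i)\geq i$ determines the \emph{regular semisimple Hessenberg variety}
\[
\Hess(s,h)=\{F\in\flag(\C^n)\mid sF_i\subseteq F_{h(i)}\text{ for all }i\}.
\]
It is smooth and $T$-stable, and the symmetric group $\S_n$ acts on its cohomology by Tymoczko's dot action~\cite{Tym}. The central problem about this action has been to decompose it into the \emph{Young permutation modules} $M^\lambda=\operatorname{Ind}_{\S_\lambda}^{\S_n}\C$. By~\cite{BC,GP16}, the existence of such a decomposition is equivalent to the Stanley--Stembridge conjecture~\cite{SS}, and its existence in each degree to the positivity conjecture of Shareshian and Wachs~\cite{SW}. Hikita~\cite{Hik} proved the former by showing that the graded multiplicities are nonnegative at every real $q>0$. A proof of the latter is given in the preprint~\cite{OAI}.

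Neither proof obtains the decomposition from the geometry of the variety. Cho, Hong, and Lee~\cite{CHL2} conjectured that it can be built from the classes of Hessenberg Schubert varieties; see~\cite{CP} for recent progress. Hong, Lee, and Park~\cite{HLP} studied these varieties by cutting $\Hess(s,h)$ with Schubert varieties, and their examples show that such intersections can be reducible and of mixed dimension.

Hessenberg varieties belong to a larger family. For $w\in\S_n$, the \emph{Lusztig variety} $Y_w(s)$ consists of the flags $F$ whose relative position with $sF$ is at most~$w$. It has the singularities of the Schubert variety indexed by~$w$, and $\S_n$ acts on its intersection cohomology by monodromy. By a theorem of Lusztig~\cite{Lus} (see also~\cite{AN}), Haiman's conjecture~\cite[Conjecture~2.1]{Hai} predicts that $\IH^*(Y_w(s))$ is again a sum of the modules~$M^\lambda$. McNulty has proved this prediction for the multiplicities of hook shapes~\cite{McN1} and has verified it for $n\leq10$~\cite{McN2}. In general it is open, even when the grading is ignored.

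\medskip

The main goal of this paper is to prove this positivity, for all $w$ and all $\lambda$, for the quotient of $Y_w(s)$ by~$T$. A \emph{generic weight} is a vector $\theta=(\theta_1>\dots>\theta_n)\in\Z^n$ such that
\begin{equation}\label{eq:generic}
\sum_{i\in[n]}\theta_i=0\qquad\text{and}\qquad\sum_{i\in I}\theta_i\neq0\quad\text{for }\emptyset\neq I\subsetneq[n].
\end{equation}
It defines an ample $\PGL_n$-equivariant line bundle on $\flag(\C^n)$, and hence a projective GIT quotient $Y_w(s)\git_\theta T$. As $s$ varies, the braid group acts on the intersection cohomology of this quotient by monodromy.

Two combinatorial constructions enter the answer. Let $\mathcal C_n\subset\S_n$ be the set of $n$-cycles. For $c=(i_1\,i_2\,\cdots\,i_n)\in\mathcal C_n$, the $n$ partial sums $\theta_{i_1}+\dots+\theta_{i_j}$ are distinct. Let $r_j$ be the rank of the $j$th one, the smallest having rank~$1$, and put
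\[
c^\theta=(r_1\,r_2\,\cdots\,r_n)\in\mathcal C_n.
\]
Next, we attach a sum $R(v)$ of Young permutation modules to every $v\in\S_n$ by the following rules, in which $s_i$ is the transposition $(i\ \,i+1)$.
\begin{enumerate}
\item[(R1)] If $v$ is a product of distinct simple transpositions and has cycle type $\lambda$, then $R(v)=M^\lambda$.
\item[(R2)] If $\ell(s_ivs_i)<\ell(v)$ and $i,i+1$ lie in one cycle of $v$, then $R(v)=R(s_ivs_i)\oplus R(s_iv)$.
\item[(R3)] In all other cases with $\ell(s_ivs_i)\leq\ell(v)$, we have $R(v)=R(s_ivs_i)$.
\end{enumerate}
These rules are consistent and determine $R(v)$; see Proposition~\ref{prop:R}. We write $P_{x,w}(q)$ for the Kazhdan--Lusztig polynomials, and $\N[q-1]$ for the set of polynomials in $q-1$ with nonnegative integer coefficients.

\begin{theorem}\label{thm_main}
Let $w\in\S_n$ and let $\theta$ be a generic weight. The intersection cohomology of $Y_w(s)\git_\theta T$ vanishes in odd degrees, and the monodromy action factors through~$\S_n$. Moreover, the following statements hold.
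\begin{enumerate}
\item There is an isomorphism of ungraded $\S_n$-modules
\[
\IH^*(Y_w(s)\git_\theta T)\cong\bigoplus_{c\in\mathcal C_n,\ c\leq w}R(c^\theta)^{\oplus P_{c,w}(1)}.
\]
In particular, $\IH^*(Y_w(s)\git_\theta T)$ is a direct sum of Young permutation modules.
\item Write $\sum_jq^j[\IH^{2j}(Y_w(s)\git_\theta T)]=\sum_\lambda a_\lambda(q)[M^\lambda]$. Then $a_\lambda(q)\in\N[q-1]$, and $a_\lambda(q)\geq0$ for every real $q>0$.
\end{enumerate}
\end{theorem}

For a Hessenberg variety the quotient is smooth, and the action is induced by the dot action on equivariant cohomology (Remark~\ref{rmk:dot}). Theorem~\ref{thm_main} then takes the following form.

\begin{theorem}\label{thm_Hess}
For every Hessenberg function $h$ and every generic weight $\theta$,
\[
H^*(\Hess(s,h)\git_\theta T)\cong\bigoplus_{\substack{c\in\mathcal C_n\\ c(i)\leq h(i)\text{ for all }i}}R(c^\theta).
\]
\end{theorem}

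The case of the flag variety also yields a decomposition of the cohomology of $(\mathbb P^{m-1})^n\git\SL_m$ when $m$ and $n$ are coprime (Corollary~\ref{cor:Gr}). For $m=2$, Castravet and Tevelev~\cite{CT} obtained permutation bases from invariant exceptional collections. Kannan and Sardar~\cite{KS} identified some torus quotients of Grassmannians and flag varieties together with their symmetric group actions.

\medskip

To prove Theorem~\ref{thm_main}, we pass to a more general setting, in which $s$ is replaced by an arbitrary invertible matrix $g$ over a finite field. Let $Y_x^\circ(g)$ be the set of flags $F$ in relative position exactly $x$ with $gF$. Semistability makes sense for any $g$ (Definition~\ref{def:ss}), and we denote the semistable part by $Y_x^\circ(g)^{\sst}$.

\begin{theorem}\label{thm_count}
Let $\theta$ be a generic weight. There are polynomials $N_{x,c}(q)\in\N[q-1]$, for $x\in\S_n$ and $c\in\mathcal C_n$, with $N_{x,c}(1)=\delta_{x,c}$, such that
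\[
|Y_x^\circ(g)^{\sst}|=\sum_{c\in\mathcal C_n}N_{x,c}(q)\,|Y^\circ_{c^\theta}(g)|
\]
for every finite field $\Fq$ and every $g\in\GL_n(\Fq)$.
\end{theorem}

The $N_{x,c}$ are structure constants of the Hecke algebra; see~\eqref{eq:N}. The proof has two steps. We first show that $F$ is semistable exactly when some real filtration $\xi$ satisfies $g\xi=\xi\boxplus\eta_F$, where the right-hand side is the translate of $\xi$ by the weighted flag~$F$. The solution is unique up to a constant, and its position relative to $F$ is recorded by an $n$-cycle. This partitions the semistable locus. Unlike the Bia{\l}ynicki-Birula decomposition, the partition requires no ordering of the eigenvalues. We then show that, on each part, the conjugacy class of $g$ and the relative position of $F$ and $gF$ are statistically independent.

The first step is an analogue, for filtrations in place of lattices, of Laffaille's theorem on strongly divisible lattices~\cite{Laf}, in the fixed point form given to it by Cornut~\cite{Cor}. The second rests on a cross-section lemma of the kind introduced by Steinberg~\cite{Ste} and generalized by He and Lusztig~\cite{HL}. The rules for $R(v)$ are the leading terms of the reduction method of Deligne--Lusztig~\cite{DL} and Geck--Pfeiffer~\cite{GP}. The use of twisted point counts to compute a Weyl group action is standard; compare~\cite{HLV}.

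We emphasize that Theorem~\ref{thm_main} does not prove Haiman's conjecture for $Y_w(s)$ itself, and that we do not prove $a_\lambda(q)\in\N[q]$.

\medskip

This paper is arranged in four further sections. Section~\ref{sec:Prelim} collects the facts we need on Lusztig varieties and semistable flags, and constructs the modules $R(v)$. Section~\ref{sec:ss} contains the proof of Theorem~\ref{thm_count}. In Section~\ref{sec:coh}, we deduce Theorems~\ref{thm_main} and~\ref{thm_Hess}. Section~\ref{sec:questions} lists some questions that remain.

%%% section 2
\section{Lusztig varieties and their torus quotients}\label{sec:Prelim}

In this section, we fix notation for flags and Hecke algebras, describe the semistable locus, and count the points of Lusztig cells. A generic weight $\theta$ is fixed throughout the paper. Cohomology is taken with complex coefficients.

\subsection{Flags and the Hecke algebra}\label{subsec:Hecke}
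Let $k$ be a field and let $V=k^n$. Two complete flags $F,F'$ in $V$ have \emph{relative position} $\pos(F,F')=x\in\S_n$ if there is a basis $e_1,\dots,e_n$ with
\[
F_i=\langle e_1,\dots,e_i\rangle\quad\text{and}\quad F_i'=\langle e_{x(1)},\dots,e_{x(i)}\rangle\qquad\text{for all }i.
\]
The pairs with a given relative position form one $\GL(V)$-orbit. We denote by $\ell(x)$ the length of $x$ and by $\cyc(x)$ its number of cycles.

The Hecke algebra over $\Z[q]$ has a basis $\{T_x\}_{x\in\S_n}$, with $T_xT_y=T_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$, and $T_{s_i}^2=(q-1)T_{s_i}+q$. We write $[T_z]A$ for the coefficient of $T_z$ in~$A$. The relations show that $[T_z](T_xT_y)$ lies in $\N[q-1]$ and has the value $\delta_{z,xy}$ at $q=1$.

For $k=\Fq$, the Hecke algebra acts on functions on the set of flags, with $T_x$ acting by summation over the flags in relative position~$x$. This action commutes with $\GL_n(\Fq)$. If $\pos(F,F'')=z$, then
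\begin{equation}\label{eq:structure}
[T_z](T_xT_y)=|\{F'\mid\pos(F,F')=x,\ \pos(F',F'')=y\}|.
\end{equation}

We put $K_w=\sum_{x\leq w}P_{x,w}(q)T_x$, and recall that $P_{x,w}(q)\in\N[q]$ by~\cite{KL}. Over $\C$, let $O_w\subseteq\flag(\C^n)^2$ be the variety of pairs whose relative position is at most~$w$. Intersection complexes are normalized to be the constant sheaf in degree~$0$ on the smooth locus. For a reduced word $w=s_{i_1}\cdots s_{i_m}$, the Bott--Samelson variety
\[
\widetilde O_w=\{(F^0,\dots,F^m)\mid\pos(F^{j-1},F^j)\in\{e,s_{i_j}\}\text{ for all }j\}
\]
is smooth and projective. It maps to $O_w$ by $\pi(F^0,\dots,F^m)=(F^0,F^m)$.

\begin{theorem}[\cite{BBD,KL,Spr}]\label{thm:BS}
Write $(1+T_{s_{i_1}})\cdots(1+T_{s_{i_m}})=\sum_{y,j}m_{y,j}\,q^jK_y$. Then
\[
R\pi_*\C\cong\bigoplus_{y,j}\IC(O_y)[-2j]^{\oplus m_{y,j}}.
\]
Only $y\leq w$ occur, and $\sum_jm_{w,j}q^j=1$.
\end{theorem}

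\subsection{Lusztig varieties and Hessenberg varieties}\label{subsec:Lusztig}
For $g\in\GL(V)$, we set
\[
Y_x^\circ(g)=\{F\mid\pos(F,gF)=x\}\qquad\text{and}\qquad Y_w(g)=\bigsqcup_{x\leq w}Y_x^\circ(g).
\]
We call $g$ \emph{regular semisimple} if it has $n$ distinct eigenvalues in an algebraic closure of~$k$. See~\cite{BHL} for the geometry of $Y_w(g)$ in this case.

Let $h$ be a Hessenberg function. For a fixed flag $F$, the flags $F'$ with $F_i'\subseteq F_{h(i)}$ for all $i$ form a tower of projective bundles, which is a smooth Schubert variety. Hence there is a permutation $w_h$ such that
\begin{equation}\label{eq:wh}
x\leq w_h\iff x(i)\leq h(i)\text{ for all }i,\qquad\text{and}\qquad P_{x,w_h}=1\text{ for }x\leq w_h.
\end{equation}
In particular, $\Hess(s,h)=Y_{w_h}(s)$.

\subsection{Semistable flags}\label{subsec:GIT}
For a flag $F$ and a subspace $W\subseteq V$, define
\[
\deg_F(W)=\sum_{i=1}^n\theta_i\,\dim\frac{W\cap F_i}{W\cap F_{i-1}}.
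\]

\begin{definition}\label{def:ss}
Let $g\in\GL(V)$. A flag $F$ is \emph{$g$-semistable} if $\deg_F(W)\leq0$ for every $g$-invariant subspace $W\subseteq V$. We write $Y_x^\circ(g)^{\sst}$ and $Y_w(g)^{\sst}$ for the sets of $g$-semistable flags in $Y_x^\circ(g)$ and $Y_w(g)$.
\end{definition}

Suppose that $k=\C$ and that $s\in T$ is regular semisimple, so the $s$-invariant subspaces are the coordinate subspaces. By the Hilbert--Mumford criterion~\cite[Theorem~2.1]{MFK}, the $s$-semistable flags are the GIT semistable points for the action of $T/\C^*$ and the ample line bundle $\bigotimes_i(F_i/F_{i-1})^{\otimes(-\theta_i)}$.

By~\eqref{eq:generic}, we have $\deg_F(W)\neq0$ for $0\neq W\neq V$. Thus every semistable point is stable. Moreover, $T/\C^*$ acts freely on the semistable locus. Indeed, if a nonscalar $t\in T$ fixes $F$, then the degrees of the eigenspaces of $t$ add up to $0$, so one of them is positive. Therefore $\flag(\C^n)\git_\theta T$ is smooth and projective, and
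\[
Y_w(s)\git_\theta T=Y_w(s)^{\sst}/T
\]
is a closed subvariety of it, possibly empty.

\subsection{Points of Lusztig cells}
Let $g\in\GL_n(\Fq)$ be regular semisimple. We denote its centralizer in $\GL_n(\Fq)$ by $Z(g)=\Fq[g]^\times$. The Frobenius map permutes the eigenvalues of $g$ by a permutation $\sigma_g$, which is well defined up to conjugacy. Let $\psi^\lambda$ be the character of~$M^\lambda$.

The elements of minimal length in the conjugacy classes of $\S_n$ are the products of distinct simple transpositions. We use the following result of Geck and Pfeiffer.

\begin{theorem}[{\cite[Theorem~1.1]{GP}}]\label{thm:GP}
Every $v\in\S_n$ can be carried to an element of minimal length in its conjugacy class by a sequence of conjugations by simple transpositions, none of which increases the length. If $v$ and $v'$ have minimal length in the same class, then $T_v$ and $T_{v'}$ are conjugate in the Hecke algebra over $\Z[q^{\pm1}]$.
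\end{theorem}

\begin{proposition}\label{prop:R}
For each $v\in\S_n$, there are unique polynomials $r_{v,\lambda}(q)$ such that
\begin{equation}\label{eq:r}
|Y_v^\circ(g)|=\frac{|Z(g)|}{(q-1)^{\cyc(v)}}\sum_{\lambda\vdash n}r_{v,\lambda}(q)\,\psi^\lambda(\sigma_g)
\end{equation}
for every $\Fq$ and every regular semisimple $g\in\GL_n(\Fq)$. They lie in $\N[q-1]$. The modules
\[
R(v)=\bigoplus_\lambda(M^\lambda)^{\oplus r_{v,\lambda}(1)}
\]
satisfy \textup{(R1)--(R3)} and are determined by these rules.
\end{proposition}

\begin{proof}
For large $q$, every cycle type occurs as $\sigma_g$. Since the $\psi^\lambda$ are linearly independent, the $r_{v,\lambda}$ are unique. We prove their existence by induction on $\ell(v)$. The number $|Y_v^\circ(g)|$ is the trace, on functions on flags, of $T_v$ composed with the action of~$g$. Hence $T_v\mapsto|Y_v^\circ(g)|$ extends to a linear form that vanishes on commutators.

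Suppose that $v$ has minimal length in the class of cycle type $\lambda$. By Theorem~\ref{thm:GP}, we may assume that $v=(1\,2\cdots\lambda_1)(\lambda_1+1\cdots\lambda_1+\lambda_2)\cdots$. Then $F\in Y_v^\circ(g)$ if and only if the subspaces $F_{\lambda_1+\dots+\lambda_j}$ are $g$-invariant and $F_{i+1}=F_i+gF_i$ for all other~$i$. So $F$ amounts to an invariant partial flag of type $\lambda$, together with a line spanned by a cyclic vector in each successive quotient. Invariant subspaces correspond to Frobenius-stable sets of eigenvalues, so there are $\psi^\lambda(\sigma_g)$ such partial flags. A quotient with characteristic polynomial $p$ has $|(\Fq[t]/p)^\times|$ cyclic vectors, and the product of these numbers is $|Z(g)|$. This gives~\eqref{eq:r} with $r_{v,\mu}=\delta_{\lambda,\mu}$.

If $\ell(s_ivs_i)=\ell(v)$, then $T_v-T_{s_ivs_i}$ is zero or a commutator, so the two counts agree. If $\ell(s_ivs_i)<\ell(v)$, then modulo commutators
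\[
T_v=T_{s_i}T_{s_ivs_i}T_{s_i}\equiv T_{s_ivs_i}T_{s_i}^2=qT_{s_ivs_i}+(q-1)T_{s_iv}.
\]
We have $\cyc(s_iv)=\cyc(v)+1$ if $i$ and $i+1$ lie in one cycle of $v$, and $\cyc(s_iv)=\cyc(v)-1$ otherwise. Accordingly, \eqref{eq:r} holds with
\[
r_{v,\lambda}=\begin{cases}q\,r_{s_ivs_i,\lambda}+r_{s_iv,\lambda}&\text{in the first case},\\ q\,r_{s_ivs_i,\lambda}+(q-1)^2\,r_{s_iv,\lambda}&\text{in the second case}.\end{cases}
\]
By Theorem~\ref{thm:GP}, these steps reduce every $v$ to elements of minimal length. They preserve $\N[q-1]$, and at $q=1$ they become (R1)--(R3).
\end{proof}

\begin{example}\label{ex:R}
Let $v=(1\,4\,2\,3)$, which has length~$5$. The cycle $s_2vs_2=(1\,4\,3\,2)$ has length~$3$, and $s_2v=(1\,4\,3)(2)$. Conjugation by $s_1$ carries the latter to $(1)(2\,4\,3)$, and (R3) applies to this step. Hence $R(v)=M^{(4)}\oplus M^{(3,1)}$.
\end{example}

%%% section 3
\section{Semistability}\label{sec:ss}

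In this section, $V=\Fq^n$, $G=\GL(V)$, and $g$ is any element of $G$. We characterize the $g$-semistable flags by a fixed point equation, and then prove Theorem~\ref{thm_count}.

\subsection{Filtrations}
A \emph{filtration} of $V$ is a function $\xi\colon V\setminus\{0\}\to\R$ such that
\[
\xi^{\geq r}=\{0\}\cup\{v\mid\xi(v)\geq r\}
\]
is a subspace for every $r\in\R$. Its \emph{weights} are the numbers $r$, each counted $\dim\xi^{\geq r}/\xi^{>r}$ times, and its \emph{degree} $\deg\xi$ is their sum. A basis $e_1,\dots,e_n$ \emph{splits} $\xi$ if every $\xi^{\geq r}$ is spanned by a subset of it; the weights are then the numbers $\xi(e_i)$. Since any two flags have a common adapted basis, any two filtrations are split by a common basis.

The group $G$ acts by $(g\xi)(v)=\xi(g^{-1}v)$. Inequalities, minima, positive multiples, and addition of constants are understood pointwise. Since $V$ is finite, the filtrations form a closed subset of a finite-dimensional real vector space, and we give this set the sup metric.

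For two filtrations $\xi$ and $\eta$, define $\xi\boxplus\eta$ by
\[
(\xi\boxplus\eta)^{\geq r}=\sum_{a+b\geq r}\xi^{\geq a}\cap\eta^{\geq b}.
\]

\begin{lemma}\label{lem:filt}
Let $\xi,\xi',\eta$ be filtrations of $V$.
\begin{enumerate}
\item If $\xi\leq\xi'$, then $\deg\xi\leq\deg\xi'$, with equality only if $\xi=\xi'$. The degree is continuous.
\item A basis $e_1,\dots,e_n$ that splits $\xi$ and $\eta$ also splits $\xi\boxplus\eta$, with weights $\xi(e_i)+\eta(e_i)$. In particular, $\deg(\xi\boxplus\eta)=\deg\xi+\deg\eta$.
\item The map $\xi\mapsto\xi\boxplus\eta$ preserves the order, commutes with adding constants, and does not increase distances.
\item For a subspace $W\subseteq V$, we have $(\xi\boxplus\eta)|_W\geq\xi|_W\boxplus\eta|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $\deg\xi'-\deg\xi$ is the integral over $\R$ of the left-continuous step function $r\mapsto\dim\xi'^{\geq r}-\dim\xi^{\geq r}$. This proves the first claim in (1). Statements (2) and (4), and the first two claims in (3), follow directly from the definition of~$\boxplus$. The remaining claims follow because the distance between $\xi$ and $\xi'$ is the least $d$ with $\xi-d\leq\xi'\leq\xi+d$.
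\end{proof}

\subsection{The filtration of a semistable flag}
A flag $F$ defines a filtration $\eta_F$ of degree~$0$, by $\eta_F(v)=\theta_i$ for $v\in F_i\setminus F_{i-1}$. Note that $\deg(\eta_F|_W)=\deg_F(W)$. We study the equation
\begin{equation}\label{eq:fixed}
g\xi=\xi\boxplus\eta_F.
\end{equation}

For any filtration $\xi$, choose a basis that splits $\xi$ and $\eta_F$, numbered so that $\eta_F(e_i)=\theta_i$, and put
\[
\gamma(F,\xi)=(\xi(e_1),\dots,\xi(e_n)).
\]
The $i$th entry is the maximum of $\xi$ on $F_i\setminus F_{i-1}$, so this vector does not depend on the basis. The pairs $(F,\xi)$ with a given value of $\gamma(F,\xi)$ form one $G$-orbit.

For $c=(i_1\,\cdots\,i_n)\in\mathcal C_n$, let $\gamma^c\in\R^n$ be the unique vector with sum $0$ that satisfies
\begin{equation}\label{eq:gamma}
\gamma_{c(i)}+\theta_{c(i)}=\gamma_i\qquad\text{for all }i.
\end{equation}
Up to a constant, $\gamma^c_{i_j}=-(\theta_{i_1}+\dots+\theta_{i_j})$. By~\eqref{eq:generic}, the entries of $\gamma^c$ are distinct, and so $c$ can be recovered from $\gamma^c$ by~\eqref{eq:gamma}. Define $u_c\in\S_n$ by $\gamma^c_{u_c(1)}>\dots>\gamma^c_{u_c(n)}$. In the notation of the introduction, $u_c(r_j)=i_j$, and hence
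\[
c^\theta=u_c^{-1}c\,u_c.
\]

\begin{lemma}\label{lem:type}
If $\xi$ is a solution of~\eqref{eq:fixed} of degree $0$, then $\gamma(F,\xi)=\gamma^c$ for a unique $c\in\mathcal C_n$.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma(F,\xi)$. The weights of $g\xi$ are the $\gamma_i$, and those of $\xi\boxplus\eta_F$ are the $\gamma_i+\theta_i$. So~\eqref{eq:gamma} holds for some $c\in\S_n$. Summing it over a cycle $I$ of $c$ gives $\sum_{i\in I}\theta_i=0$. By~\eqref{eq:generic}, $c$ is an $n$-cycle.
\end{proof}

\begin{proposition}\label{prop:fixed}
A flag $F$ is $g$-semistable if and only if~\eqref{eq:fixed} has a solution. In this case, it has exactly one solution of degree~$0$.
\end{proposition}

\begin{proof}
Put $\Phi(\xi)=g^{-1}(\xi\boxplus\eta_F)$. By Lemma~\ref{lem:filt}, the map $\Phi$ preserves the order and the degree, commutes with adding constants, and does not increase distances.

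Suppose first that $\xi$ is a solution, and let $W$ be $g$-invariant. By Lemma~\ref{lem:filt},
\[
\deg(\xi|_W)=\deg((g\xi)|_W)\geq\deg(\xi|_W)+\deg_F(W).
\]
Hence $F$ is $g$-semistable.

Conversely, suppose that $F$ is $g$-semistable. For $0<\kappa<1$, the map $\xi\mapsto\Phi(\kappa\xi)$ is a contraction of a complete metric space, so it has a fixed point $\xi_\kappa$. Since $\deg\xi_\kappa=\kappa\deg\xi_\kappa$, this point has degree~$0$. We claim that $\xi_\kappa$ is bounded independently of~$\kappa$.

Choose a basis that splits $\xi_\kappa$ and $\eta_F$, with weights $\gamma_i$ and $\theta_i$, and put $L=\max_i|\theta_i|$. The same basis splits $g\xi_\kappa$, with weights $\gamma_i'=\kappa\gamma_i+\theta_i$. The $\gamma_i'$ are a rearrangement of the $\gamma_i$. Thus $(1-\kappa)\max_i|\gamma_i|\leq L$, and so $|\gamma_i'-\gamma_i|\leq2L$ for all~$i$.

Assume that two consecutive weights of $\xi_\kappa$ differ by more than $4L$, and let $r$ be their midpoint. Then $I=\{i\mid\gamma_i\geq r\}$ is equal to $\{i\mid\gamma_i'\geq r\}$. Therefore $W=\xi_\kappa^{\geq r}$ is equal to $(g\xi_\kappa)^{\geq r}=gW$, and $\sum_{i\in I}\gamma_i=\sum_{i\in I}\gamma_i'$. It follows that
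\[
\deg_F(W)=\sum_{i\in I}\theta_i=(1-\kappa)\sum_{i\in I}\gamma_i.
\]
The last sum is positive, because $I$ is a nonempty proper subset carrying the largest weights and the total is~$0$. This contradicts semistability. Hence $|\gamma_i|\leq4nL$, which proves the claim. Any limit point of $\xi_\kappa$ as $\kappa\to1$ is a fixed point of $\Phi$ of degree~$0$.

Finally, let $\xi$ and $\xi'$ be two solutions of degree~$0$. For $t\in\R$, consider the filtration $\zeta_t=\min(\xi,\xi'+t)$. Since $\Phi$ preserves the order and fixes $\xi$ and $\xi'+t$, we have $\Phi(\zeta_t)\leq\zeta_t$. The two sides have the same degree, so they are equal by Lemma~\ref{lem:filt}(1). Thus $t\mapsto\zeta_t-\frac1n\deg\zeta_t$ is a continuous path of solutions of degree~$0$. It is equal to $\xi'$ for $t\ll0$ and to $\xi$ for $t\gg0$. By Lemma~\ref{lem:type}, the solutions of degree $0$ take their values in a fixed finite set, so there are finitely many of them. The path is therefore constant, and $\xi=\xi'$.
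\end{proof}

By Lemma~\ref{lem:type} and Proposition~\ref{prop:fixed}, each $g$-semistable flag $F$ determines an $n$-cycle, which we call the \emph{type} of $F$.

\begin{remark}\label{rmk:extension}
A solution of~\eqref{eq:fixed} remains a solution after a finite extension of the field. Hence a flag over $\Fq$ is $g$-semistable if and only if it is $g$-semistable over $\overline{\mathbb F}_q$.
\end{remark}

\subsection{A cross-section lemma}
Fix $c\in\mathcal C_n$, and write $\gamma=\gamma^c$, $\gamma'=\gamma+\theta$, and $u=u_c$. Let $E$ be the standard flag and let $B$ be its stabilizer, the group of upper triangular matrices. Let $\xi$ and $\xi'$ be the filtrations split by the standard basis with weights $\gamma$ and $\gamma'$, so that $\xi'=\xi\boxplus\eta_E$.

By~\eqref{eq:gamma}, the filtrations $\xi$ and $\xi'$ have the same $n$ distinct weights. They define complete flags $C$ and $C'$, and we denote their stabilizers by $B_\xi$ and $B_{\xi'}$. Since $\gamma'_{cu(j)}=\gamma_{u(j)}$, we have
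\begin{equation}\label{eq:positions}
\pos(E,C)=u,\qquad\pos(E,C')=cu,\qquad\pos(C,C')=c^\theta.
\end{equation}
The lengths $\ell(u)$ and $\ell(cu)$ count the pairs $i<j$ with $\gamma_i<\gamma_j$ and with $\gamma_i'<\gamma_j'$, respectively, while $\ell(c^\theta)$ counts the pairs that $\gamma$ and $\gamma'$ order differently. For $i<j$, the inequality $\gamma_i'<\gamma_j'$ implies $\gamma_i<\gamma_j$. Therefore
\begin{equation}\label{eq:lengths}
\ell(u)=\ell(cu)+\ell(c^\theta).
\end{equation}

Consider the set
\[
D=\{y\in G\mid y\xi=\xi'\}=\{y\in G\mid yC=C'\}.
\]
It is a coset of $B_{\xi'}$ on one side and of $B_\xi$ on the other. Let $A=B\cap B_{\xi'}$, and let $U$ be the group of lower unitriangular matrices in $B_{\xi'}$. The group $B_{\xi'}$ consists of the invertible matrices whose $(i,j)$ entry vanishes unless $\gamma_i'\geq\gamma_j'$. Counting entries gives $|U|\,|A|=|B_{\xi'}|=|D|$.

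\begin{lemma}\label{lem:cross}
For every $y\in D$, the map $(z,b)\mapsto zbyz^{-1}$ is a bijection $U\times A\to D$.
\end{lemma}

\begin{proof}
For a filtration $\zeta$ and $r>0$, let $\mathfrak u_r(\zeta)$ be the space of endomorphisms that map $\zeta^{\geq a}$ into $\zeta^{\geq a+r}$ for all~$a$. It is stable under left and right multiplication by the stabilizer of~$\zeta$. The space $\mathfrak u_r(\xi)$ is spanned by the matrix units in the positions $(i,j)$ with $\gamma_i-\gamma_j\geq r$, and likewise for~$\xi'$. For $i>j$, we have
\[
\gamma_i-\gamma_j=\gamma_i'-\gamma_j'+(\theta_j-\theta_i)\geq\gamma_i'-\gamma_j'+1.
\]
Hence, for $z\in U$,
\begin{equation}\label{eq:gain}
z-1\in\mathfrak u_r(\xi')\implies z-1\in\mathfrak u_{r+1}(\xi)\implies yzy^{-1}-1\in\mathfrak u_{r+1}(\xi').
\end{equation}
Every $z\in U$ satisfies the first condition for some $r>0$. In particular, $U\subseteq B_\xi\cap B_{\xi'}$, so the map takes values in~$D$. It suffices to show that it is injective.

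Suppose that $(z_1,b_1)$ and $(z_2,b_2)$ have the same image, and put $z=z_2^{-1}z_1$. Then
\[
z=b_2\,(yzy^{-1})\,b_1^{-1}.
\]
If $z-1\in\mathfrak u_r(\xi')$, then~\eqref{eq:gain} gives $z-b_2b_1^{-1}\in\mathfrak u_{r+1}(\xi')$. The matrix $b_2b_1^{-1}$ is upper triangular, so the entries below the diagonal show that $z-1\in\mathfrak u_{r+1}(\xi')$. Repeating this argument, we obtain $z=1$, and then $b_1=b_2$.
\end{proof}

\begin{corollary}\label{cor:indep}
Let $\chi$ be a class function on $G$, and let $D_x=\{y\in D\mid\pos(E,yE)=x\}$. Then
\[
\sum_{y\in D_x}\chi(y)=\frac{|D_x|}{|D|}\sum_{y\in D}\chi(y).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cross}, the average of $\chi$ over any coset $Ay\subseteq D$ is equal to its average over~$D$. Since $A\subseteq B$, the set $D_x$ is a union of such cosets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_count}]
Define
\begin{equation}\label{eq:N}
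N_{x,c}(q)=[T_{u_c}]\,(T_{x^{-1}}T_{cu_c}).
\end{equation}
By Subsection~\ref{subsec:Hecke}, this polynomial lies in $\N[q-1]$, and its value at $1$ is $\delta_{x,c}$. Let $Y_{x,c}(g)$ be the set of flags of type $c$ in $Y_x^\circ(g)^{\sst}$. We show that
\begin{equation}\label{eq:stratum}
|Y_{x,c}(g)|=N_{x,c}(q)\,|Y^\circ_{c^\theta}(g)|.
\end{equation}
The theorem follows by summing over~$c$.

Consider the class function $\chi(y)=|\{a\in G\mid a^{-1}ga=y\}|$. By Proposition~\ref{prop:fixed}, the set $Y_{x,c}(g)$ is in bijection with the set of pairs $(F,\zeta)$ in the $G$-orbit of $(E,\xi)$ such that $g\zeta=\zeta\boxplus\eta_F$ and $\pos(F,gF)=x$. For $(F,\zeta)=(aE,a\xi)$, these two conditions say that $a^{-1}ga\in D_x$. Similarly, by~\eqref{eq:positions}, the set $Y_{c^\theta}^\circ(g)$ is in bijection with the set of pairs $(aC,aC')$ such that $a^{-1}ga\in D$. Hence
\[
|Y_{x,c}(g)|=\frac1{|B\cap B_\xi|}\sum_{y\in D_x}\chi(y),\qquad|Y_{c^\theta}^\circ(g)|=\frac1{|B_\xi\cap B_{\xi'}|}\sum_{y\in D}\chi(y).
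\]
The stabilizer of a pair of flags in relative position $v$ has order $|B|q^{-\ell(v)}$. By Corollary~\ref{cor:indep} and~\eqref{eq:lengths}, we obtain
\[
|Y_{x,c}(g)|=q^{\ell(cu)}\,\frac{|D_x|}{|D|}\,|Y_{c^\theta}^\circ(g)|.
\]

As $y$ runs over $D$, the flag $F'=y^{-1}E$ runs uniformly over the $q^{\ell(cu)}$ flags with $\pos(F',C)=cu$, which form one $B_\xi$-orbit. Moreover, $y\in D_x$ if and only if $\pos(E,F')=x^{-1}$. So $q^{\ell(cu)}|D_x|/|D|$ is the number of flags $F'$ with $\pos(E,F')=x^{-1}$ and $\pos(F',C)=cu$. Since $\pos(E,C)=u$, this number is $N_{x,c}(q)$ by~\eqref{eq:structure}. This proves~\eqref{eq:stratum}.
\end{proof}

Each $c^\theta$ has exactly one cycle. Combining Theorem~\ref{thm_count} with Proposition~\ref{prop:R}, we obtain the following.

\begin{corollary}\label{cor:count}
Put $b_{x,\lambda}(q)=\sum_{c\in\mathcal C_n}N_{x,c}(q)\,r_{c^\theta,\lambda}(q)$. For every regular semisimple $g\in\GL_n(\Fq)$,
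\[
\frac{q-1}{|Z(g)|}\,|Y_x^\circ(g)^{\sst}|=\sum_\lambda b_{x,\lambda}(q)\,\psi^\lambda(\sigma_g).
\]
We have $b_{x,\lambda}\in\N[q-1]$. The value $b_{x,\lambda}(1)$ is $r_{x^\theta,\lambda}(1)$ if $x\in\mathcal C_n$, and is $0$ otherwise.
\end{corollary}

%%% section 4
\section{Cohomology of the quotients}\label{sec:coh}

We now return to the complex numbers and put the quotients $Y_w(s)\git_\theta T$ into a family. Corollary~\ref{cor:count} determines the monodromy of this family, and Theorems~\ref{thm_main} and~\ref{thm_Hess} follow.

\subsection{Monodromy}
Write $\flag=\flag(\C^n)$. Let $T^{\mathrm{reg}}\subset T$ be the set of regular semisimple elements. The quotient $\mathcal B=T^{\mathrm{reg}}/\S_n$ is the variety of monic polynomials of degree $n$ with distinct nonzero roots. Through the Galois covering $T^{\mathrm{reg}}\to\mathcal B$, we regard $\S_n$-modules as local systems on~$\mathcal B$. Put
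\[
\mathcal X=\{(g,F)\mid g\text{ is regular semisimple and }F\text{ is $g$-semistable}\},
\]
an open subset of $\GL_n\times\flag$. By Subsection~\ref{subsec:GIT}, diagonalizing $g$ makes $\mathcal X$ a principal $\PGL_n$-bundle over
\[
\mathcal Q=\bigl(T^{\mathrm{reg}}\times(\flag\git_\theta T)\bigr)/\S_n,
\]
where $\S_n$ acts through permutation matrices. The projection $f\colon\mathcal Q\to\mathcal B$ is smooth and projective.

\begin{lemma}\label{lem:smooth}
The map $\mathcal X\to\mathcal B\times\flag^2$ that sends $(g,F)$ to $(\det(t-g),F,gF)$ is smooth.
\end{lemma}

\begin{proof}
The map to $\mathcal B\times\flag$ given by the first two components is smooth, and its fibers are open in conjugacy classes. So it suffices to show that $g'\mapsto g'F$ is a submersion on the conjugacy class of~$g$. This means that $(1-\operatorname{Ad}g)\mathfrak{gl}_n$ and the Lie algebra of the stabilizer of $gF$ together span $\mathfrak{gl}_n$. A matrix orthogonal to both under the trace form commutes with $g$ and is nilpotent. Since $g$ is regular semisimple, such a matrix is zero.
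\end{proof}

The preimage of $O_w$ in $\mathcal X$ descends to a closed subvariety $\mathcal Q_w\subseteq\mathcal Q$, whose fiber over the class of $s$ is $Y_w(s)\git_\theta T$. By Lemma~\ref{lem:smooth}, this fiber is empty or of pure dimension $\ell(w)-n+1$. The same lemma shows that $\IC(O_w)$ pulls back to the intersection complex both on $\mathcal X$ and on each fiber of $\mathcal X\to\mathcal B$. Hence $\IC(\mathcal Q_w)$ restricts to the intersection complex of each fiber, and the sheaf
\[
\mathcal L_w^i=R^if_*\IC(\mathcal Q_w)
\]
has the stalks $\IH^i(Y_w(s)\git_\theta T)$.

\begin{proposition}\label{prop:monodromy}
Each $\mathcal L_w^i$ is the local system associated with an $\S_n$-module. It vanishes for odd $i$, and
\begin{equation}\label{eq:graded}
\sum_jq^j[\mathcal L_w^{2j}]=\sum_{x\leq w}\sum_\lambda P_{x,w}(q)\,b_{x,\lambda}(q)\,[M^\lambda].
\end{equation}
\end{proposition}

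\begin{proof}
Let $\beta$ be the $\Z[q]$-linear map on the Hecke algebra with $\beta(T_x)=\sum_\lambda b_{x,\lambda}(q)[M^\lambda]$. The right-hand side of~\eqref{eq:graded} is $\beta(K_w)$. Choose a reduced word for $w$, and put
\[
\widetilde K=(1+T_{s_{i_1}})\cdots(1+T_{s_{i_m}}),\qquad\widetilde{\mathcal Q}=(\mathcal X\times_{\flag^2}\widetilde O_w)/\PGL_n.
\]
Let $p\colon\widetilde{\mathcal Q}\to\mathcal Q$ be the projection. The composite $\tilde f=f\circ p$ is projective, and it is smooth by Lemma~\ref{lem:smooth}.

By the decomposition theorem~\cite{BBD}, the complex $Rp_*\C$ is a sum of shifts of simple perverse sheaves. Pullback to $\mathcal X$ is fully faithful on perverse sheaves up to a shift, because $\PGL_n$ is connected. Theorem~\ref{thm:BS} and Lemma~\ref{lem:smooth} therefore give $Rp_*\C\cong\bigoplus_{y,j}\IC(\mathcal Q_y)[-2j]^{\oplus m_{y,j}}$. Thus
\begin{equation}\label{eq:decomp}
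R^i\tilde f_*\C\cong\bigoplus_{y,j}(\mathcal L_y^{i-2j})^{\oplus m_{y,j}}.
\end{equation}
The left-hand side is a semisimple local system, since $\tilde f$ is smooth and projective. So its summand $\mathcal L_w^i$ is one as well.

We compute the left-hand side by counting points. Fix a prime $l$. The varieties above are defined over $\mathbb Q$, and the semistable locus is defined over $\Z$ by the inequalities in Definition~\ref{def:ss}. For a suitable multiple $d$ of $l$, the constructions extend over $\Z[1/d]$, with $\tilde f$ still smooth and projective and the quotient maps still principal bundles.

An $\Fq$-point of $\mathcal B$ is the characteristic polynomial of a regular semisimple matrix $g\in\GL_n(\Fq)$. The fiber of $\tilde f$ over this point is the quotient of
\[
\{(F^0,\dots,F^m)\in\widetilde O_w\mid F^m=gF^0,\ F^0\text{ is $g$-semistable}\}
\]
by the free action of the centralizer of $g$ in $\PGL_n$. This centralizer is a torus with $|Z(g)|/(q-1)$ rational points. By~\eqref{eq:structure}, the fiber of $\pi$ over a pair in relative position $x$ has $[T_x]\widetilde K$ rational points. By Lang's theorem, Remark~\ref{rmk:extension}, and Corollary~\ref{cor:count}, the number of rational points of the fiber of $\tilde f$ is therefore
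\[
\frac{q-1}{|Z(g)|}\sum_x[T_x]\widetilde K\cdot|Y_x^\circ(g)^{\sst}|=\sum_{j,\lambda}\beta_{j,\lambda}\,q^j\,\psi^\lambda(\sigma_g),
\]
where the integers $\beta_{j,\lambda}$ are defined by $\beta(\widetilde K)=\sum_{j,\lambda}\beta_{j,\lambda}\,q^j[M^\lambda]$.

By the Grothendieck trace formula, the two virtual lisse sheaves
\[
\sum_i(-1)^i[R^i\tilde f_*\mathbb Q_l]\qquad\text{and}\qquad\sum_{j,\lambda}\beta_{j,\lambda}[M^\lambda(-j)]
\]
on $\mathcal B_{\Z[1/d]}$ have the same Frobenius trace at every closed point; here $M^\lambda$ is taken with coefficients in $\mathbb Q_l$. By the Chebotarev density theorem~\cite{Ser}, they are equal in the Grothendieck group of lisse sheaves. The sheaf $R^i\tilde f_*\mathbb Q_l$ is pure of weight $i$ by~\cite{Del}, and $M^\lambda(-j)$ is pure of weight~$2j$. We separate the weights and restrict to the complex variety~$\mathcal B$. This shows that $R^i\tilde f_*\C=0$ for odd $i$, and that
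\[
\sum_jq^j[R^{2j}\tilde f_*\C]=\beta(\widetilde K)=\sum_{y,j}m_{y,j}\,q^j\beta(K_y).
\]

Comparing with~\eqref{eq:decomp}, we obtain the vanishing in odd degrees, and~\eqref{eq:graded} follows by induction on $w$ in the Bruhat order. Finally, \eqref{eq:graded} shows that every irreducible constituent of $\mathcal L_w^{2j}$ comes from an $\S_n$-module. Since $\mathcal L_w^{2j}$ is semisimple, it comes from an $\S_n$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The first assertions are part of Proposition~\ref{prop:monodromy}, which also gives
\[
a_\lambda(q)=\sum_{x\leq w}P_{x,w}(q)\,b_{x,\lambda}(q).
\]
Since $P_{x,w}\in\N[q]\subset\N[q-1]$, Corollary~\ref{cor:count} shows that $a_\lambda\in\N[q-1]$ and that
\[
a_\lambda(1)=\sum_{c\in\mathcal C_n,\ c\leq w}P_{c,w}(1)\,r_{c^\theta,\lambda}(1).
\]
This proves (1), and shows that $a_\lambda(q)\geq0$ for $q\geq1$. Poincar\'e duality for intersection cohomology is compatible with monodromy, and every $\S_n$-module is self-dual. Hence $a_\lambda(q)=q^{\ell(w)-n+1}a_\lambda(q^{-1})$, which gives the nonnegativity for $0<q<1$.
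\end{proof}

\subsection{Hessenberg varieties and Grassmannians}

\begin{proof}[Proof of Theorem~\ref{thm_Hess}]
The quotient $\Hess(s,h)\git_\theta T$ is smooth, because $T/\C^*$ acts freely on the semistable locus. So its intersection cohomology is its cohomology. The result follows from Theorem~\ref{thm_main}(1) for $w=w_h$, together with~\eqref{eq:wh}.
\end{proof}

\begin{remark}\label{rmk:dot}
Restriction to the semistable locus gives a map
\[
H^*_{T/\C^*}(\Hess(s,h))\to H^*(\Hess(s,h)\git_\theta T),
\]
which is surjective by~\cite{Kir} and commutes with monodromy. On the source, the monodromy action is the dot action~\cite{BC}. So the module in Theorem~\ref{thm_Hess} is a quotient of Tymoczko's representation on equivariant cohomology.
\end{remark}

\begin{example}\label{ex:3444}
Let $h=(3,4,4,4)$ and $\theta=(4,1,-2,-3)$. The relevant $4$-cycles are those with $c(1)\neq4$. Using Example~\ref{ex:R} for the third row, we find
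\[
\begin{array}{c|c|c|c}
c&\text{partial sums}&c^\theta&R(c^\theta)\\\hline
(1\,2\,3\,4)&4,5,3,0&(3\,4\,2\,1)&M^{(4)}\\
(1\,2\,4\,3)&4,5,2,0&(3\,4\,2\,1)&M^{(4)}\\
(1\,3\,2\,4)&4,2,3,0&(4\,2\,3\,1)&M^{(4)}\oplus M^{(3,1)}\\
(1\,3\,4\,2)&4,2,-1,0&(4\,3\,1\,2)&M^{(4)}
\end{array}
\]
The quotient is a smooth connected surface. Hence its second cohomology is $(M^{(4)})^{\oplus2}\oplus M^{(3,1)}$.
\end{example}

Now let $0<m<n$ with $\gcd(m,n)=1$. Let $\mathcal W_{m,n}$ be the set of cyclic words having $m$ letters equal to $n-m$ and $n-m$ letters equal to~$-m$. The partial sums of such a word $\omega$ are distinct, and their ranks form an $n$-cycle $v_\omega$. By the Gelfand--MacPherson correspondence~\cite{GM}, the quotient $\Gr(m,n)\git T$ is $\S_n$-equivariantly isomorphic to $(\mathbb P^{m-1})^n\git\SL_m$, where both sides carry the symmetric linearization.

\begin{corollary}\label{cor:Gr}
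If $\gcd(m,n)=1$, then
\[
H^*\bigl((\mathbb P^{m-1})^n\git\SL_m\bigr)\cong\bigoplus_{\omega\in\mathcal W_{m,n}}R(v_\omega).
\]
\end{corollary}

\begin{proof}
Let $\theta^0$ have its first $m$ entries equal to $n-m$ and the others equal to $-m$. It satisfies~\eqref{eq:generic}. Put $\theta=L\theta^0+(n-1,n-3,\dots,1-n)$ for a large integer $L$. Then $\theta$ is a generic weight, and its subset sums have the same signs as those of~$\theta^0$. Hence a flag $F$ is semistable if and only if $F_m$ is. Moreover, $c^\theta=v_\omega$, where $\omega$ is obtained from $c$ by replacing each $i$ by~$\theta_i^0$. Every $\omega$ arises from exactly $m!(n-m)!$ cycles.

The map $\flag\git_\theta T\to\Gr(m,n)\git T$ is a fiber bundle with fiber $\flag(\C^m)\times\flag(\C^{n-m})$. The line bundles $\operatorname{Hom}(F_{i+1}/F_i,F_i/F_{i-1})$ descend to the quotient. Their Chern classes are $\S_n$-invariant and generate the cohomology of the fiber. By the Leray--Hirsch theorem, $H^*(\flag\git_\theta T)$ is a sum of $m!(n-m)!$ copies of $H^*(\Gr(m,n)\git T)$. For $h=(n,\dots,n)$, the monodromy action is the one induced by permutation matrices, so the result follows from Theorem~\ref{thm_Hess}.
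\end{proof}

\begin{example}
For $(m,n)=(2,5)$, the two cyclic words are $(3,3,-2,-2,-2)$ and $(3,-2,3,-2,-2)$. They give $R((3\,5\,4\,2\,1))=M^{(5)}$ and $R((4\,2\,5\,3\,1))=M^{(5)}\oplus M^{(4,1)}$. The sum is the familiar representation on the cohomology of the quintic del Pezzo surface $(\mathbb P^1)^5\git\SL_2$.
\end{example}

%%% section 5
\section{Further questions}\label{sec:questions}

Theorem~\ref{thm_main}(2) gives the same kind of positivity that Hikita proved for $\Hess(s,h)$. Our argument does not separate the cohomological degrees, because both $N_{x,c}$ and $r_{v,\lambda}$ involve powers of $q-1$.

\begin{question}\label{q:graded}
Is $\IH^{2j}(Y_w(s)\git_\theta T)$ a direct sum of Young permutation modules for every $j$?
\end{question}

Example~\ref{ex:3444} is a case in which the answer is yes. Formula~\eqref{eq:graded} reduces each instance of the question to a finite computation in the Hecke algebra.

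To obtain nonnegativity from~\eqref{eq:graded}, we used only that the Kazhdan--Lusztig polynomials have nonnegative coefficients: the semistable part of each Lusztig cell already makes a nonnegative contribution. The next example shows that this property fails before taking the quotient.

\begin{example}\label{ex:obstruction}
For $n=2$, the variety $Y_e(s)$ consists of two points and $Y_{s_1}(s)=\mathbb P^1$. Their cohomology groups are $M^{(1,1)}$ and $(M^{(2)})^{\oplus2}$. So the cell $Y_{s_1}^\circ(s)$ contributes $2[M^{(2)}]-[M^{(1,1)}]$. Hence Haiman's conjecture cannot be proved one cell at a time.
\end{example}

The unstable flags in $Y_w(s)$ are stratified by their Harder--Narasimhan filtrations, whose graded pieces are semistable flags in smaller spaces.

\begin{question}\label{q:Haiman}
Can Theorem~\ref{thm_main}, the Harder--Narasimhan stratification, and finer inequalities among Kazhdan--Lusztig polynomials be combined to prove Haiman's conjecture at $q=1$?
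\end{question}

Finally, Theorem~\ref{thm_Hess} is an isomorphism of abstract modules. The following question is the analogue, for the quotient, of the conjecture in~\cite{CHL2}.

\begin{question}\label{q:basis}
Is there a basis of $H^*(\Hess(s,h)\git_\theta T)$ that consists of classes of subvarieties and is permuted by $\S_n$? If so, how is it related to the images of the Hessenberg Schubert classes under the map in Remark~\ref{rmk:dot}?
\end{question}

\begin{thebibliography}{99}

\bibitem{AN}
Alex Abreu and Antonio Nigro.
\newblock Parabolic Lusztig varieties and chromatic symmetric functions.
\newblock arXiv:2212.13497.

\bibitem{BBD}
Alexander Beilinson, Joseph Bernstein, and Pierre Deligne.
\newblock Faisceaux pervers.
\newblock {\em Ast\'erisque}, 100, 1982.

\bibitem{BC}
Patrick Brosnan and Timothy~Y. Chow.
\newblock Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties.
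\newblock {\em Adv. Math.}, 329:955--1001, 2018.

\bibitem{BHL}
Patrick Brosnan, Jaehyun Hong, and Donggun Lee.
\newblock Geometry of regular semisimple Lusztig varieties.
\newblock arXiv:2504.15868.

\bibitem{CT}
Ana-Maria Castravet and Jenia Tevelev.
\newblock Derived category of moduli of pointed curves, II.
\newblock arXiv:2002.02889.

\bibitem{CHL2}
Soojin Cho, Jaehyun Hong, and Eunjeong Lee.
\newblock Permutation module decomposition of the second cohomology of a regular semisimple Hessenberg variety.
\newblock {\em Int. Math. Res. Not. IMRN}, 2023(24):22004--22044, 2023.

\bibitem{CP}
Soojin Cho and Seonjeong Park.
\newblock Permutation module decomposition of the cohomology of Hessenberg varieties associated with lollipop graphs.
\newblock arXiv:2607.03284.

\bibitem{Cor}
Christophe Cornut.
\newblock Mazur's inequality and Laffaille's theorem.
\newblock arXiv:1509.00574.

\bibitem{Del}
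Pierre Deligne.
\newblock La conjecture de Weil. I.
\newblock {\em Publ. Math. IH\'ES}, 43:273--307, 1974.

\bibitem{DL}
Pierre Deligne and George Lusztig.
\newblock Representations of reductive groups over finite fields.
\newblock {\em Ann. of Math. (2)}, 103:103--161, 1976.

\bibitem{GP}
Meinolf Geck and G\"otz Pfeiffer.
\newblock On the irreducible characters of Hecke algebras.
\newblock {\em Adv. Math.}, 102:79--94, 1993.

\bibitem{GM}
Israel~M. Gelfand and Robert~D. MacPherson.
\newblock Geometry in Grassmannians and a generalization of the dilogarithm.
\newblock {\em Adv. Math.}, 44:279--312, 1982.

\bibitem{GP16}
Mathieu Guay-Paquet.
\newblock A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra.
\newblock arXiv:1601.05498.

\bibitem{Hai}
Mark Haiman.
\newblock Hecke algebra characters and immanant conjectures.
\newblock {\em J. Amer. Math. Soc.}, 6:569--595, 1993.

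\bibitem{HLV}
Tam\'as Hausel, Emmanuel Letellier, and Fernando Rodriguez-Villegas.
\newblock Positivity for Kac polynomials and DT-invariants of quivers.
\newblock {\em Ann. of Math. (2)}, 177:1147--1168, 2013.

\bibitem{HL}
Xuhua He and George Lusztig.
\newblock A generalization of Steinberg's cross section.
\newblock {\em J. Amer. Math. Soc.}, 25:739--757, 2012.

\bibitem{Hik}
Tatsuyuki Hikita.
\newblock A proof of the Stanley--Stembridge conjecture.
\newblock arXiv:2410.12758.

\bibitem{HLP}
Jaehyun Hong, Eunjeong Lee, and Seonjeong Park.
\newblock Intersections of Schubert varieties and smooth $T$-stable subvarieties of flag varieties.
\newblock arXiv preprint, June 2025.

\bibitem{KS}
S.~S. Kannan and Pranab Sardar.
\newblock Torus quotients of homogeneous spaces of the general linear group and the standard representation of certain symmetric groups.
\newblock arXiv:0708.2138.

\bibitem{KL}
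David Kazhdan and George Lusztig.
\newblock Schubert varieties and Poincar\'e duality.
\newblock In {\em Geometry of the Laplace operator}, Proc. Sympos. Pure Math. 36, pages 185--203. Amer. Math. Soc., 1980.

\bibitem{Kir}
Frances~C. Kirwan.
\newblock {\em Cohomology of quotients in symplectic and algebraic geometry}.
\newblock Princeton University Press, 1984.

\bibitem{Laf}
Guy Laffaille.
\newblock Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e.
\newblock {\em Bull. Soc. Math. France}, 108:187--206, 1980.

\bibitem{Lus}
George Lusztig.
\newblock Character sheaves, I--V.
\newblock {\em Adv. Math.}, 56--61, 1985--1986.

\bibitem{McN1}
Keith McNulty.
\newblock A proof of Haiman's conjecture for hook shapes.
\newblock arXiv:2612.11330.

\bibitem{McN2}
Keith McNulty.
\newblock Haiman's conjecture for $n\leq10$: Kazhdan--Lusztig positivity of monomial immanants.
\newblock arXiv:2610.41555.

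\bibitem{MFK}
David Mumford, John Fogarty, and Frances Kirwan.
\newblock {\em Geometric invariant theory}.
\newblock Springer, third edition, 1994.

\bibitem{OAI}
OpenAI.
\newblock Elementary positivity of chromatic quasisymmetric functions.
\newblock Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Ser}
Jean-Pierre Serre.
\newblock Zeta and $L$ functions.
\newblock In {\em Arithmetical algebraic geometry}, pages 82--92. Harper \& Row, 1965.

\bibitem{SW}
John Shareshian and Michelle~L. Wachs.
\newblock Chromatic quasisymmetric functions.
\newblock {\em Adv. Math.}, 295:497--551, 2016.

\bibitem{Spr}
Tonny~A. Springer.
\newblock Quelques applications de la cohomologie d'intersection.
\newblock {\em Ast\'erisque}, 92--93:249--273, 1982.

\bibitem{SS}
Richard~P. Stanley and John~R. Stembridge.
\newblock On immanants of Jacobi--Trudi matrices and permutations with restricted position.
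\newblock {\em J. Combin. Theory Ser. A}, 62:261--279, 1993.

\bibitem{Ste}
Robert Steinberg.
\newblock Regular elements of semisimple algebraic groups.
\newblock {\em Publ. Math. IH\'ES}, 25:49--80, 1965.

\bibitem{Tym}
Julianna~S. Tymoczko.
\newblock Permutation actions on equivariant cohomology of flag varieties.
\newblock In {\em Toric topology}, Contemp. Math. 460, pages 365--384. Amer. Math. Soc., 2008.

\end{thebibliography}
\end{document}
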